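\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Arcs, balls and spheres that are not attractors]{A covering space proof that certain arcs, balls and spheres are not attractors in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} S\'anchez-Gabites proved that the horned ball and the horned sphere of Alexander, as well as certain arcs, cannot be attractors in $\mathbb{R}^3$, because their small neighbourhoods have unbounded first Betti number. We give a short proof of this result. It treats the three sets at once and consists in counting circuits in a covering graph.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{attractor} of a dynamical system is a compact invariant set that draws a whole neighbourhood towards itself (Definition \ref{def:attractor}). The \emph{characterization problem} asks which compact subsets of a given phase space arise in this way. In $\mathbb{R}^3$ the answer depends on the embedding of the set as well as on its topological type. A segment, a round ball and a round sphere are all attractors, but S\'anchez-Gabites \cite{sg1} discovered that each of them has homeomorphic copies that are not.
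\smallskip

The obstruction found in \cite{sg1} is a number $r(K) \in \{0,1,\ldots,\infty\}$, the least first Betti number that can be achieved by arbitrarily small manifold neighbourhoods of $K$ (Definition \ref{def:r}). The main result of that paper is the following.

\begin{theorem} \label{teo:main} Every attractor in $\mathbb{R}^3$ has finite $r$. The ball of Alexander $B^*$, the sphere of Alexander $S^* = \partial B^*$ and certain arcs have $r = \infty$. Hence none of them is an attractor.
\end{theorem}

The first assertion is easy, and the work lies in the second. In \cite{sg1} it is deduced from a nullity theorem, which rests on the polyhedral Sch\"onflies theorem, and a subadditivity theorem, which requires a long cut and paste construction with polyhedral neighbourhoods. The sphere needs a further formula relating a surface to its complementary domains. These tools were used again in \cite{sg2} for surfaces with a wildly embedded Cantor set of wild points, a class that does not include $S^*$. The idea of obstructing attractors through the fundamental group of the complement is due to Ortega and S\'anchez-Gabites \cite{ortega}. They obtained a finite generation property of this group for attractors of homeomorphisms of $\mathbb{R}^3$, and applied it to surfaces built on Antoine's necklace.
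\smallskip

Our aim is to prove Theorem \ref{teo:main} without cutting any neighbourhood. The group $\pi_1(\mathbb{S}^3 - B^*)$ is an increasing union of free groups, and for every $n$ it is a free product of $2^n$ nontrivial factors. The outside of a small neighbourhood $N$ of $B^*$ contains a loop from each factor. These loops produce $2^n$ circuits without common edges in a certain covering graph, and Alexander duality then shows that the first Betti number of $N$ is at least $2^n$. The same argument applies to $S^*$ and to any arc in $S^*$ that runs through the tips of the horns. The free product decomposition is the algebraic counterpart of the splitting of $B^*$ into two copies of itself that is used in \cite{sg1}.
\smallskip

The proof occupies Sections \ref{sec:arc} to \ref{sec:balls}. The subadditivity and nullity theorems are neither used nor reproved. The theorem on arcs in \cite{sg1} is an existence statement, and our arc differs from the one exhibited there. For completeness, Section \ref{sec:chain} deals with that particular arc by a separate short argument, on which nothing else depends.

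\subsection*{Requirements} We use covering spaces of graphs, invariance of domain, Alexander duality and the classical description of the horned ball, all of which can be found in Hatcher's book \cite{hatcher}. For the arc we also need the Tietze extension theorem and two facts from plane topology. Homology and cohomology have $\mathbb{Z}_2$ coefficients, and $b_1(X) := \dim H_1(X)$. We regard $\mathbb{R}^3$ as $\mathbb{S}^3 - \{\infty\}$ and base fundamental groups at $\infty$.

\section{An arc that is not an attractor} \label{sec:arc}

We adopt the notion of attractor used in \cite{sg1}.

\begin{definition} \label{def:attractor} Let $U \subseteq \mathbb{R}^3$ be open and let $f : U \longrightarrow U$ be continuous and injective. A compact set $K \subseteq U$ with $f(K) = K$ is an \emph{attractor} for $f$ if it has a neighbourhood $\mathcal{A} \subseteq U$ with the following property: given a compact set $P \subseteq \mathcal{A}$ and a neighbourhood $V$ of $K$, one has $f^k(P) \subseteq V$ for all large $k$.
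\end{definition}

Continuous dynamical systems are covered by passing to the time-one map.
\smallskip

Our arc will lie on the horned sphere \cite{alexander}, so we first recall how the latter is built. Let $X_0$ be an unknotted solid torus, seen as a ball with one handle. To pass from $X_n$ to $X_{n+1}$, replace each handle by two horns that issue from its ends and carry one smaller handle each, the two new handles being linked inside the old one. The horns are then counted as part of the ball. Thus $X_0 \supseteq X_1 \supseteq \ldots$ are tame handlebodies and $X_n$ has $2^n$ handles, which we label by the binary words $w$ of length $n$. Denote by $T_n$ the union of these closed handles. We need two classical facts, both contained in \cite[Example 2B.2]{hatcher}.

\begin{itemize}
	\item[($H_1$)] The set $B^* := \bigcap_n X_n$ is a ball, and $X_n \subseteq B^* \cup T_n$. The $T_n$ decrease to a Cantor set $C$ contained in $S^* := \partial B^*$.
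	\item[($H_2$)] The group $G_n := \pi_1(\mathbb{S}^3 - X_n)$ is free on generators $x_w$, one for each word $w$ of length $n$. The homomorphism $G_n \longrightarrow G_{n+1}$ induced by inclusion sends $x_w$ to the commutator $[x_{w0},x_{w1}]$.
\end{itemize}

Fact ($H_2$) is the van Kampen computation by which one usually shows that $S^*$ is wild, and goes back to Blankinship and Fox \cite{blankinship}. Set
\[W := \mathbb{S}^3 - B^* \qquad \text{and} \qquad E := \mathbb{S}^3 - ({\rm int}\ B^* \cup C).\]
So $W$ is the exterior of the horned ball, which is connected, and $E$ is obtained by adding to it all the points of $S^*$ except for the tips of the horns.
\smallskip

Everything follows from two properties of $r$, which are proved in Sections \ref{sec:fin} and \ref{sec:ext}:

\begin{itemize}
	\item the \emph{finiteness property}: attractors have finite $r$;
	\item the \emph{extension property}: if $K \subseteq B^*$ is compact and the inclusion $W \subseteq E$ extends continuously to the component of $\mathbb{S}^3 - K$ that contains $W$, then $r(K) = \infty$.
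\end{itemize}

Every Cantor set in a $2$--sphere lies on an arc, and the complement of an arc in a $2$--sphere is homeomorphic to $\mathbb{R}^2$ \cite[Chapters 10 and 13]{moise}. In particular there exist arcs $A$ with $C \subseteq A \subseteq S^*$. This is a traditional way of producing wild arcs.

\begin{theorem} \label{teo:arc} Any arc $A$ with $C \subseteq A \subseteq S^*$ has $r(A) = \infty$, and so it is not an attractor.
\end{theorem}
\begin{proof} The set $D := S^* - A$ is homeomorphic to $\mathbb{R}^2$ and closed in $B^* - A$. By the Tietze extension theorem there is a retraction of $B^* - A$ onto $D$. Now $\mathbb{S}^3 - A$ is the union of the relatively closed sets $B^* - A$ and $W \cup D$, whose intersection is $D$. Extending by the identity we obtain a retraction of $\mathbb{S}^3 - A$ onto $W \cup D$, and $W \cup D \subseteq E$ because $C \subseteq A$. The extension property gives $r(A) = \infty$, and the finiteness property then shows that $A$ is not an attractor.
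\end{proof}

\section{The number $r(K)$ and the finiteness property} \label{sec:fin}

The contents of this section are due to S\'anchez-Gabites \cite[Sections 3 and 4]{sg1}. An \emph{$m$--neighbourhood} of a compact set $K \subseteq \mathbb{R}^3$ is a neighbourhood that is a compact $3$--manifold with boundary. There are arbitrarily small ones: take regular sublevel sets of smooth functions.

\begin{definition} \label{def:r} $r(K)$ is the least integer $r$ such that every neighbourhood of $K$ contains an $m$--neighbourhood $N$ with $b_1(N) \leq r$. If there is no such integer, $r(K) := \infty$.
\end{definition}

It is shown in \cite{sg1} that polyhedral neighbourhoods lead to the same number. We do not need this, and our lower bound applies word for word to either kind of neighbourhood.

\begin{theorem} \label{teo:fin} (Finiteness) If $K$ is an attractor, then $r(K) < \infty$.
\end{theorem}
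\begin{proof} With the notation of Definition \ref{def:attractor}, pick an $m$--neighbourhood $N \subseteq \mathcal{A}$ of $K$. Each $f^k(N)$ is homeomorphic to $N$, and by invariance of domain it is a neighbourhood of $f^k(K) = K$. These sets eventually enter any given neighbourhood of $K$, so $r(K) \leq b_1(N) < \infty$.
\end{proof}

\section{The extension property} \label{sec:ext}

The precise statement is as follows.

\begin{theorem} \label{teo:ext} (Extension) Let $K \subseteq B^*$ be compact and let $\Omega$ be the component of $\mathbb{S}^3 - K$ that contains $W$. Assume that there is a continuous map $\rho : \Omega \longrightarrow E$ that is the identity on $W$. Then $r(K) = \infty$.
\end{theorem}

The counting is done in the next lemma. It is a special case of the Kurosh subgroup theorem, and we prove it by the standard method of covering graphs.

\begin{lemma} \label{lem:graph} Let $F$ be a free group, and let $F_1, \ldots, F_s$ be the subgroups generated by the parts of a partition of a basis of $F$. Suppose that $Y$ is a path connected space and $\varphi : \pi_1(Y) \longrightarrow F$ is a homomorphism whose image contains a nontrivial element of each $F_i$. Then $b_1(Y) \geq s$.
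\end{lemma}
\begin{proof} Write $F = \pi_1(R)$, where $R$ is a wedge of circles, one for each element of the basis. Give the colour $i$ to the circles that generate $F_i$. Let $\Gamma$ be the covering graph of $R$ with $\pi_1(\Gamma) = {\rm im}\ \varphi$, and give each edge of $\Gamma$ the colour of its image in $R$.

A nontrivial element of $F_i \cap {\rm im}\ \varphi$ is represented by a loop of colour $i$ in $R$, which lifts to an essential loop of colour $i$ in $\Gamma$. Thus the edges of colour $i$ do not form a forest, and they contain a circuit. Circuits of different colours have no edge in common, so they are linearly independent in $H_1(\Gamma)$. Hence $b_1(\Gamma) \geq s$. Finally, $\varphi$ maps $\pi_1(Y)$ onto $\pi_1(\Gamma)$. Abelianizing and reducing modulo $2$, we see that $H_1(Y)$ maps onto $H_1(\Gamma)$.
\end{proof}

Let $E_m := \mathbb{S}^3 - {\rm int}\ X_m$. These sets increase with $m$. Each is a manifold with boundary whose interior is $\mathbb{S}^3 - X_m$, so $\pi_1(E_m) = G_m$.

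\begin{lemma} \label{lem:compact} Every compact set $L \subseteq E$ is contained in $E_m$ for large $m$.
\end{lemma}
\begin{proof} Since $L$ misses $C$, it misses $T_m$ for large $m$. By ($H_1$) the open set $({\rm int}\ X_m) - T_m$ is contained in $B^*$, hence in ${\rm int}\ B^*$, so $L$ misses it too. Therefore $L$ misses ${\rm int}\ X_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:ext}] Fix $n$. Choose loops in $\mathbb{S}^3 - X_n \subseteq W$ that represent the $2^n$ generators $x_w$ of $G_n$, and let $Z$ be their union. This is a compact connected set disjoint from $K$. We show that every $m$--neighbourhood $N$ of $K$ disjoint from $Z$ has $b_1(N) \geq 2^n$. It follows that $r(K) \geq 2^n$, and since $n$ is arbitrary this proves the theorem.

Let $Y$ be the component of $\mathbb{S}^3 - N$ that contains $Z$. Its closure is compact and connected, misses $K$ and meets $W$, so it lies in $\Omega$. By Lemma \ref{lem:compact} there is $m \geq n$ with $\rho(\overline{Y}) \subseteq E_m$. We obtain a homomorphism
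\[\rho_* : \pi_1(Y) \longrightarrow \pi_1(E_m) = G_m.\]
As $\rho$ is the identity on $Z$, the image of $\rho_*$ contains the image in $G_m$ of each generator $x_w$ of $G_n$.

For a word $w$ of length at most $m$, let $F_w \subseteq G_m$ be the subgroup generated by those basis elements $x_v$ such that $v$ begins with $w$. The image of $x_w$ in $G_m$ is a nontrivial element of $F_w$. This follows from ($H_2$) by downward induction on the length of $w$, because $F_w = F_{w0} * F_{w1}$ and nontrivial elements from different factors of a free product do not commute.

The $2^n$ subgroups $F_w$ with $w$ of length $n$ come from a partition of the basis of $G_m$, so Lemma \ref{lem:graph} gives $b_1(Y) \geq 2^n$. By Alexander duality $H^1(N) \cong H_1(\mathbb{S}^3 - N)$, and therefore
\[b_1(N) = b_1(\mathbb{S}^3 - N) \geq b_1(Y) \geq 2^n. \qedhere\]
\end{proof}

\section{A ball and a sphere that are not attractors} \label{sec:balls}

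\begin{theorem} \label{teo:ball} The ball and the sphere of Alexander have $r(B^*) = r(S^*) = \infty$, and so neither of them is an attractor.
\end{theorem}
\begin{proof} We have $\mathbb{S}^3 - B^* = W$, while $\mathbb{S}^3 - S^*$ is the disjoint union of the open sets $W$ and ${\rm int}\ B^*$. In both cases $\Omega = W$, so Theorem \ref{teo:ext} applies with $\rho$ the inclusion. Theorem \ref{teo:fin} gives the last assertion.
\end{proof}

Together with Theorems \ref{teo:arc} and \ref{teo:fin}, this completes the proof of Theorem \ref{teo:main}.

\section{Final remarks} \label{sec:final}

\subsection{} \label{sec:chain} The arc exhibited in \cite{sg1} is an infinite chain of copies of an arc of Fox and Artin \cite[Example 1.3]{foxartin}. The latter is not \emph{cellular}, that is, it does not have arbitrarily small neighbourhoods that are balls. Its complement is simply connected, so a different argument is called for. The one below keeps from \cite{sg1} the idea of cutting along planes and capping at different heights. A pigeonhole argument takes the place of subadditivity, and only the boundary of the neighbourhood is modified.

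Let $P_i$ be the planes $z = a_i$, where $a_1 < a_2 < \ldots$ is a bounded sequence, and let $L_i$ be the closed slab between $P_i$ and $P_{i+1}$. By a \emph{chain} we mean an arc $A = \bigcup_i A_i \cup \{p_{\infty}\}$, where $p_{\infty} = \lim p_i$ and $A_i \subseteq L_i$ is an arc from $p_i \in P_i$ to $p_{i+1} \in P_{i+1}$ that does not otherwise meet these planes.

\begin{proposition} \label{prop:chain} If infinitely many of the arcs $A_i$ of a chain $A$ are not cellular, then $r(A) = \infty$.
\end{proposition}

Here we do need two theorems of three-dimensional topology. By a theorem of Moise \cite[Theorem 1, p. 253]{moise}, a compact $3$--manifold in $\mathbb{R}^3$ can be carried onto a polyhedron by an embedding arbitrarily close to the inclusion. By a theorem of Alexander \cite[Theorem 12, p. 122]{moise}, a polyhedral sphere in $\mathbb{R}^3$ bounds a ball.

\begin{proof} Suppose that $r(A) = r < \infty$, and fix a set $I$ of $r+1$ indices for which $A_i$ is not cellular. For $i \in I$ choose a bounded open set $V_i \supseteq A_i$ that contains no ball neighbourhood of $A_i$. Since arcs do not separate $\mathbb{S}^3$, we can shrink $V_i$ so that $\mathbb{S}^3 - V_i$ is connected. Choose $\varepsilon > 0$ such that each $V_i$ contains the $2\varepsilon$--neighbourhood of $A_i$.

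Take an $m$--neighbourhood $N$ of $A$ with $b_1(N) \leq r$, so small that for $i \in I$ we have $N \cap L_i \subseteq V_i$, and $N \cap P_j$ lies within distance $\varepsilon$ of $p_j$ for $j = i, i+1$. By Moise's theorem and a small translation we may assume that $N$ is a polyhedron with no vertices on these planes. (A small perturbation of $N$ is still a neighbourhood of $A$, because it does not change the winding number of $\partial N$ about the points of $A$.)

The Mayer--Vietoris sequence and Alexander duality give $b_1(\partial N) = 2b_1(N)$, so the genera of the components of $\partial N$ add up to at most $r$. The $r+1$ subsurfaces $\partial N \cap L_i$, $i \in I$, have disjoint interiors. Hence for some $i \in I$ all the components of $\Sigma := \partial N \cap L_i$ have genus zero.

Each boundary curve of $\Sigma$ bounds a disk in $P_i$ or $P_{i+1}$. Push the interiors of these disks out of $L_i$ by less than $\varepsilon$, moving outer disks farther than inner ones so that they become disjoint. Together with $\Sigma$ they form a family of disjoint polyhedral spheres in $V_i - A_i$, whose union agrees with $\partial N$ inside $L_i$. A generic ray in ${\rm int}\ L_i$ that starts at a point of $A_i$ crosses $\partial N$ an odd number of times. So it crosses one of the spheres an odd number of times, and this sphere bounds a ball with $A_i$ in its interior. The connected set $\mathbb{S}^3 - V_i$ contains $\infty$ and misses the sphere, hence it misses the ball. This contradicts the choice of $V_i$.
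\end{proof}

\subsection{} The argument of Sections \ref{sec:fin} and \ref{sec:ext} is not tied to dimension three. Let $K$ be one of the sets of Theorems \ref{teo:arc} and \ref{teo:ball}, and suppose that $K' \subseteq \mathbb{R}^d \subseteq \mathbb{S}^d$ is a compact set with
\[\mathbb{S}^d - K' \cong (\mathbb{S}^3 - K) \times \mathbb{R}^{d-3}.\]
If $\rho$ is preceded by the projection onto the first factor, the proof of Theorem \ref{teo:ext} shows that $b_1(\mathbb{S}^d - N)$ tends to infinity as the compact neighbourhood $N$ shrinks to $K'$. For an attractor, on the other hand, $b_1(\mathbb{S}^d - f^k(N)) = \dim H^{d-2}(N)$ is finite and independent of $k$ when $N \subseteq \mathcal{A}$ is a compact manifold neighbourhood. So $K'$ is not an attractor.

This applies to the iterated suspensions of $B^*$ and $S^*$. It also applies to arcs, through a construction of Brown \cite{brown}. For any arc $A \subseteq \mathbb{S}^d$ the suspension of $\mathbb{S}^d/A$ is homeomorphic to $\mathbb{S}^{d+1}$, by the theorem of Andrews and Curtis \cite{andrews}. In it, the suspension of the point $A/A$ is an arc with complement $(\mathbb{S}^d - A) \times \mathbb{R}$. Consequently, for every $d \geq 3$ there are an arc, a $d$--ball and a $(d-1)$--sphere in $\mathbb{R}^d$ that are not attractors.

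\end{document}
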